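# Shortest readings: a short proof of the Caleiro–Marcos–Volpe theorem on tableaux for finite-valued logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caleiro, Marcos and Volpe proved that every finite-valued logic, conservatively extended if necessary, has an effective bivalent semantics, a terminating cut-free two-signed tableau system, and a system with linear rules and analytic cut that polynomially simulates truth tables. We derive these results from one inequality on formula length and one induction. The proof also shows that one family of their closure rules is unnecessary, and it sharpens their simulation bound.

## 1. Known results and what is new

Two signs suffice for an $n$-valued logic if its truth values can be told apart by one-variable formulas, called *separators*.

Pynko [9] and Avron, Ben-Naim and Konikowska [1] obtained cut-free two-sided sequent calculi under hypotheses of this kind. Caleiro and Marcos [2] obtained cut-free tableaux. Volpe, Marcos and Caleiro [11] obtained cut-based tableaux, extending the classical results of D'Agostino and Mondadori [4, 5]. The combined theorem, which also repairs shortcomings in its authors' earlier treatments, is due to Caleiro, Marcos and Volpe [3].

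Later work [6, 7] gives analytic multiple-conclusion calculi for more general matrices. Those calculi are not the decomposition calculi of [3], and their completeness does not give the termination of its strategies.

The difficulty is that a formula can be read as a separator applied to an argument in several ways, and a rule can produce formulas longer than its premise. Making the separators primitive avoids this [3, Remark 2.25], but changes the language. For arbitrary separators, the proof in [3] uses:

- a unification lemma and a "concreteness" order on patterns;
- exceptional "intersection formulas", with their own closure rules;
- a recursively defined complexity measure and a lexicographic termination argument;
- separate arguments for the bivalent semantics, the two completeness theorems and the simulation of truth tables.

**What is new.** We read a formula as $\theta(\psi)$ with $\psi$ as short as possible, and measure it by the ordinary length of $\psi$. This replaces the first three items by the one-line inequality (2) below. A single Hintikka lemma then gives all the results in the last item, including the simulation. There are three further gains.

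1. The rules for intersection formulas can be dropped.
2. Formulas can be expanded in any order.
3. With $d$ separators and $k$ variables, the factor $2^{dk}$ in the simulation bound of [3] becomes $n^k$, the number of rows of the truth table. Always $n\le 2^d$. For the Łukasiewicz separators used in [3], $d=n-1$.

The rules below are those of [3]. Hintikka's method is standard [10], and simulating truth tables by cutting from the bottom up follows [4, 11]. The idea of choosing a minimal reading appears in [2, 8], where the quantity minimized is a specially defined recursive measure. I know [9] only through later accounts, and claim no priority over it for the choice of measure.

Sections 2 and 3 are self-contained. Section 4 checks that the exact systems and strategies of [3] are covered. The lower bound for classical cut-free tableaux mentioned in [3] is quoted there from D'Agostino [4], and is not reproved here.

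## 2. The theorem

### Semantics

Fix a finite signature, interpreted on a set $V$ of $n$ truth values with designated subset $D$. Put $t(a)=T$ if $a\in D$, and $t(a)=F$ otherwise. A *valuation* is a homomorphism $w$ from formulas to $V$. It *satisfies* the signed formula $X{:}\varphi$, where $X\in\{T,F\}$, if $t(w(\varphi))=X$. Thus $\Gamma\models\varphi$ means that $\{T{:}\gamma\mid\gamma\in\Gamma\}\cup\{F{:}\varphi\}$ is unsatisfiable. The logic is *genuinely* $n$-valued if no matrix with fewer values gives the same relation $\models$. A formula is *ground* if it has no variables.

A *separating set* is a finite set $\Theta$ of formulas, each containing the variable $p$ and no other, such that $p\in\Theta$ and the map $a\mapsto (t(\theta(a)))_{\theta\in\Theta}$ is injective on $V$. Write $d=|\Theta|$. For a set or list $S$ of formulas, write
$$\Theta(S)=\{\theta(\psi)\mid \theta\in\Theta,\ \psi\in S\}.$$

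A *signing* of $S$ is a set of signed members of $S$ giving each at most one sign. It is *total* if it gives each exactly one. For distinct variables $\vec q=q_1,\dots,q_m$ and $\vec a\in V^m$, define the total signing
$$[\vec q=\vec a]=\{\,t(\theta(a_i)){:}\theta(q_i)\mid \theta\in\Theta,\ 1\le i\le m\,\}$$
of $\Theta(\vec q)$. By separation, $w$ satisfies it if and only if $w(q_i)=a_i$ for all $i$.

A *head* is a signed formula $h=X{:}\theta(\odot(\vec q))$, where $\theta\in\Theta$ and $\odot$ is a connective of arity $m\ge0$. Its *rows* are the sets $[\vec q=\vec a]$ with $t(\theta(\odot(\vec a)))=X$. Hence
$$w\text{ satisfies }h\iff w\text{ satisfies some row of }h. \tag{1}$$
A substitution followed by a valuation is a valuation, so (1) persists under substitution.

### Rules

The rules are all substitution instances of the following schemata. A bar separates alternatives. A *closure rule* is one with conclusion $\bot$, meaning that it has no alternatives.

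- **ABS.** $T{:}p,\ F{:}p\Rightarrow\bot$.
- **U.** $Y\Rightarrow\bot$, for each $Y$ minimal among the signings of $\Theta(p)$ contained in no $[p=a]$.
- **B.** $h\Rightarrow R_1\mid\dots\mid R_l$, for each head $h$ with rows $R_1,\dots,R_l$. The conclusion is $\bot$ if $l=0$.
- **L.** $h,\ Y\Rightarrow\bigl(\bigcap_{R_i\supseteq Y}R_i\bigr)\setminus Y$, for each such $h$ and each signing $Y$ of $\Theta(\vec q)$. The conclusion is $\bot$ if no row contains $Y$.
- **CUT.** $\Rightarrow T{:}p\mid F{:}p$.

The cut-free system $\mathcal T$ consists of ABS, U and B. The system $\mathcal T_{\rm cut}$ consists of ABS, U, L and CUT; only CUT branches.

A tableau starts from a finite set of signed formulas, its *root*. A rule whose premises lie on a branch extends that branch by one child for each alternative, or closes it with a node $\bot$. The *size* of a tableau is the number of occurrences of signed formulas in it, repetitions included.

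### Shortest readings

A *reading* of $\varphi$ is an expression $\varphi=\theta(\psi)$ with $\theta\in\Theta$. One exists because $p\in\Theta$. Choose a reading in which the number $|\psi|$ of variable and connective occurrences is least, breaking ties by a fixed order on $\Theta$. Call $\psi$ the *core* of $\varphi$, and put $\operatorname{rk}\varphi=|\psi|$.

If the core is a variable, call $\varphi$ a *letter*; it has no components. Otherwise $\psi=\odot(\psi_1,\dots,\psi_m)$, and the *components* of $\varphi$ are the members of $\Theta(\psi_1,\dots,\psi_m)$. In this case $X{:}\varphi$ is the instance of the head $X{:}\theta(\odot(\vec q))$ under $q_i\mapsto\psi_i$. The rows, B-rule and L-rules *of* $X{:}\varphi$ are the corresponding instances.

Every component $\theta'(\psi_i)$ has a reading with argument $\psi_i$, so
$$\operatorname{rk}\theta'(\psi_i)\le|\psi_i|<|\psi|=\operatorname{rk}\varphi. \tag{2}$$

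For example, let $\Theta=\{p,\theta\}$ with $\theta=\neg p\supset p$. Decomposing $\theta(q\wedge r)$ as an implication would produce the longer formula $\theta(\neg(q\wedge r))$. Its core, however, is $q\wedge r$, and its components are the letters $q,\theta(q),r,\theta(r)$.

The set $G(\Delta)$ of *generalized subformulas* of a root $\Delta$ is the closure of its formulas under taking components. It is finite by (2), and it involves no new variables. A tableau for $\Delta$ is *analytic* if all its formulas, including those cut on, lie in $G(\Delta)$.

### Strategy

On an open branch, apply a closure rule if possible. Otherwise *expand* any signed non-letter $X{:}\varphi$ on the branch that has not yet been expanded there:

- in $\mathcal T$, apply its B-rule;
- in $\mathcal T_{\rm cut}$, cut on each component of $\varphi$, and then, on each resulting branch, apply once each applicable L-rule of $X{:}\varphi$.

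Stop when no step is possible.

**Theorem.**

**(a) Separation.** Every finite-valued logic has a finite-valued conservative extension with a separating set. If the logic is genuinely $n$-valued, so is the extension.

Now let $\Theta$ be any separating set for an $n$-valued logic.

**(b) Bivalent semantics.** A map $b$ from formulas to $\{T,F\}$ equals $t\circ w$ for some valuation $w$ if and only if it satisfies U and B, read as implications. For such $b$, the B-rules compute $b(\varphi)$ from the values of $b$ on $\Theta(\vec q)$, where $\vec q$ lists the variables of $\varphi$.

**(c) Tableaux.** Both systems are sound, and the B-rules are invertible. In either system, every run of the strategy on a root $\Delta$ terminates in an analytic tableau, and each open branch of that tableau yields a valuation satisfying $\Delta$. So the tableau is closed if and only if $\Delta$ is unsatisfiable.

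**(d) Simulation of truth tables.** Let $\Delta$ be an unsatisfiable root with $k$ variables and $N$ distinct subformulas. Then $\Delta$ has a closed analytic $\mathcal T_{\rm cut}$-tableau with at most
$$3d(N+g)\,n^k+2$$
nodes. The constant $g$ is the number of ground subformulas of members of $\Theta$.

**(e) Simulation of cut-free tableaux.** Every closed $\mathcal T$-tableau can be converted into a closed $\mathcal T_{\rm cut}$-tableau with the same root and no greater size.

In the numbering of the arXiv version of [3], (a) is Proposition 2.12 and (b) is 2.17 and 2.28. Part (c) covers 3.8, 3.10, 3.14–3.16, 4.11, 4.12 and 4.14–4.16. Parts (d) and (e) give 4.18 and 4.19.

## 3. Proof

### Soundness

A valuation satisfying the premises of a rule satisfies one of its alternatives. It suffices to check the schemata. ABS and CUT are immediate, and B is sound and invertible by (1).

If $w$ satisfies a signing $Y$ and a total signing of the same set, then the latter contains $Y$. Applied to $[p=w(p)]$, this gives U. Applied to the row of $h$ supplied by (1), it gives L.

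Hence a valuation satisfying the root of a tableau satisfies one of its open branches.

### The induction

**Lemma.** Let $H$ be a set of signed formulas to which neither ABS nor U applies. Suppose that $H$ includes a row of each signed non-letter in $H$. Then $H$ is satisfiable.

*Proof.* Let $q$ be a variable. The signed members of $\Theta(q)$ in $H$ form a signing, since ABS does not apply. This signing is contained in some $[q=a]$, since U does not apply. Put $w(q)=a$.

The resulting valuation $w$ satisfies every signed letter in $H$. Any other $X{:}\varphi\in H$ has a row included in $H$. By (2) and induction on rank, $w$ satisfies that row. By (1), it satisfies $X{:}\varphi$. ∎

**Corollary.** Suppose that no closure rule of $\mathcal T_{\rm cut}$ applies to $H$, and that $H$ gives a sign to every component of each of its formulas. Then $H$ is satisfiable.

*Proof.* Let $X{:}\varphi\in H$ be a signed non-letter, obtained from its head $h$ by $q_i\mapsto\psi_i$. Give each $\theta(q_i)$ the sign that $\theta(\psi_i)$ has in $H$. This defines a total signing $Y$ of $\Theta(\vec q)$.

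The L-rule of $X{:}\varphi$ given by $Y$ applies to $H$, so it is not a closure rule. Thus some row of $h$ contains $Y$, and equals $Y$ because $Y$ is total. So $H$ includes a row of $X{:}\varphi$, and the Lemma applies. ∎

### Proof of (a)

If $D$ is $\varnothing$ or $V$, a one-element matrix gives the same logic, and $\{p\}$ separates it.

Otherwise add, for each $a\in V$, a unary connective $J_a$ such that $J_a(x)\in D$ exactly when $x=a$. The formulas $p$ and $J_a(p)$ form a separating set. Old formulas keep their values, so the extension is conservative. A smaller matrix for the extension would give one for the original logic, by forgetting the $J_a$. ∎

### Proof of (b)

Every $t\circ w$ satisfies U and B, by soundness. Conversely, if $b$ satisfies them, apply the Lemma to $H=\{b(\varphi){:}\varphi\mid\varphi\text{ a formula}\}$. It gives $w$ with $t\circ w=b$.

By (1), a non-letter $\varphi$ has $b(\varphi)=T$ exactly when $b$ satisfies a row of $T{:}\varphi$. By (2), this recursion terminates, and its only inputs are the values of letters in the variables of $\varphi$. ∎

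### Proof of (c)

An expansion is finite and adds only signed components. So all formulas stay in $G(\Delta)$, and each branch undergoes at most $2|G(\Delta)|$ expansions. Every run therefore terminates in an analytic tableau.

At the end, an open branch satisfies the hypotheses of the Lemma in $\mathcal T$, and those of the Corollary in $\mathcal T_{\rm cut}$. Either one constructs a valuation satisfying the branch, and hence $\Delta$. ∎

The last paragraph applies equally to an *exhausted* open branch, finite or not: one on which every applicable rule has been applied, with cuts restricted to generalized subformulas of formulas on the branch.

### Proof of (d)

List $G(\Delta)$ as $\chi_1,\dots,\chi_M$ in order of nondecreasing rank. By (2), every initial segment is closed under components. At stage $j=1,\dots,M$, cut on $\chi_j$ in every open branch, and then close every branch to which a closure rule applies.

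On a branch that survives stage $j$, the cuts give a total signing of $\{\chi_1,\dots,\chi_j\}$. This signing is satisfiable by the Corollary, so it is induced by one of the $n^k$ assignments to the variables of $\Delta$. Different branches have different signings. Hence at most $n^k$ branches survive each stage.

No branch survives stage $M$, because the Corollary would then apply to the whole branch, including $\Delta$. So the tableau is closed and has $c\le Mn^k$ cuts. It consists of the root, $2c$ cut nodes and $c+1$ closing nodes, for a total of $3c+2$.

It remains to show that $M\le d(N+g)$. Let $S$ consist of the subformulas of $\Delta$ and the ground subformulas of members of $\Theta$. For $\alpha\in S$ and $\theta\in\Theta$, the core of $\theta(\alpha)$ is a subformula of $\theta(\alpha)$ no longer than $\alpha$. It is therefore a subformula of $\alpha$ or a ground subformula of $\theta$, since every other subformula properly contains $\alpha$. So the core and its immediate subformulas lie in $S$. Thus $\Theta(S)$ is closed under components, and $G(\Delta)\subseteq\Theta(S)$. ∎

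### Proof of (e)

We derive each B-schema in $\mathcal T_{\rm cut}$. Let $h$ have $l$ rows, each with $md$ members. If $l=0$, the L-rule with $Y=\varnothing$ closes the branch.

Otherwise grow a tree below $h$, keeping the formulas added on each branch a signing $Y$ contained in some row. While $Y$ is not total, proceed as follows.

- If the rows containing $Y$ have a common member outside $Y$, apply L to $h,Y$.
- If not, cut on a member of $\Theta(\vec q)$ that $Y$ leaves unsigned. Each of its two signs occurs in some row containing $Y$.

Each finished branch lists a row without repetition. Different branches list different rows, since they disagree at a cut. So the tree adds at most $lmd$ signed formulas, which is the number added by B.

Replace each application of B by the corresponding instance of this tree. Below each leaf, attach the converted subtableau belonging to its row. No subtableau is duplicated, so the size does not increase. ∎

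## 4. Agreement with the original formulation

Nothing in this section is needed for the theorem. It shows that the theorem covers the precise conventions of [3].

**Binary prints.** The partial binary prints of [3] are our signings of $\Theta(p)$. For part (b), [3] states U using the total signings contained in no $[p=a]$. For a total map $b$ this is equivalent, since a total signing is of that kind exactly when it includes a minimal one.

**Basic and intersection formulas.** The "basic" formulas of [3] are those of rank 1. They have no components.

A nonbasic formula is an "intersection formula" if it is the only common instance of two patterns $\theta(\odot(\vec q))$ and $\theta'(\odot'(\vec r))$ with $\theta\ne\theta'$. It is then ground, since otherwise substitution would give more common instances. In [3] such a formula is never expanded. Instead, both systems have a rule closing any branch that gives it the wrong sign.

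To match this, give an intersection formula no components. Give its correct sign one row, the empty one. Give its wrong sign no rows, with the extra closure rule as its B-rule and L-rule. This is how $\theta(c)$ already behaves for a constant $c$. Statements (1) and (2) remain true, and Section 3 applies unchanged.

**Most concrete patterns.** For every remaining formula, [3] uses the matching pattern whose set of instances is least under inclusion. This is the pattern of our shortest reading, by the following observation.

*Let $\varphi=\theta(\psi)$ be the chosen reading of a formula that is neither basic nor an intersection formula, and let $\varphi=\theta'(\psi')$ be another reading. Then $\theta=\theta'(\delta)$ for some $\delta\ne p$ containing $p$.*

*Proof.* Fix a position $u$ of $p$ in $\theta'$. Since $|\psi'|\ge|\psi|$, the position $u$ of $\varphi$ is not strictly inside a copy of $\psi$. So $u$ is a position of $\theta$; let $\delta$ be the subformula there. Comparing at $u$, any equation $\theta(\alpha)=\theta'(\beta)$ forces $\beta=\delta(\alpha)$, and hence $\theta(\alpha)=\theta'(\delta(\alpha))$.

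Two distinct formulas with no variable but $p$ agree on at most one argument $\alpha$. Indeed, if they agree on $\alpha$, then at a topmost position where their symbols differ, one has $p$ and the other has a subformula $\varepsilon\ne p$. By length, $\alpha=\varepsilon(\alpha)$ forces $\varepsilon$ to be ground and $\alpha=\varepsilon$.

So $\theta\ne\theta'(\delta)$ would make $\varphi$ an intersection formula. Hence $\theta=\theta'(\delta)$. Finally, $\delta$ contains $p$ because $\theta$ does, and $\delta\neq p$ because the readings differ. ∎

Let $\odot$ and $\odot'$ be the main connectives of $\psi$ and $\psi'=\delta(\psi)$. Then $\theta(\odot(\vec q))=\theta'(\delta(\odot(\vec q)))$ is an instance of $\theta'(\odot'(\vec r))$ with more connectives, so its instances form a proper subset.

The strategies of [3], which always expand a most complex formula first, are therefore particular runs of ours. Moreover, the core of a formula with components is now a subformula of the argument of each of its readings. So under the conventions of [3], the proof of (d) works with $S$ equal to the set of subformulas of $\Delta$. It gives at most $3dNn^k+2$ nodes, against $O(dN2^{dk})$ in [3].

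**Simplified rules.** In [3], the rows of a B-rule may be replaced by any family of signings of $\Theta(\vec q)$ for which (1) holds. The Lemma, part (b) and the cut-free half of (c) use nothing more.

One may also omit an L-rule whose effect is obtained from a retained L-rule with the same head and fewer premises, possibly followed by ABS. The Corollary uses only ABS, U and the L-rules of members of $H$, so (c) is unaffected. In (d), each closure costs at most one extra node.

Part (e), like its proof in [3], concerns the unsimplified rules. This restriction cannot be dropped. In the simplified systems for Ł$_3$ tabulated in [3], the root $\{T{:}\neg p,\ T{:}\neg p\supset p\}$ closes cut-free after adding one formula. In the cut-based system no closure rule applies to it, and every applicable rule adds at least two formulas.
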